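\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}

\begin{document}
\title[Approximate Hamilton decompositions: a short proof]{A short proof that random graphs have approximate Hamilton decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knox, K\"uhn and Osthus proved that if $pn \gg \log n$, then with high probability almost all edges of $G_{n,p}$ can be covered by edge-disjoint Hamilton cycles. We give a short proof of their theorem. The only results which we use without proof are Chernoff's bounds and Vizing's theorem.
\end{abstract}
\maketitle

\section{Introduction}

A graph of minimum degree $\delta$ has at most $\lfloor \delta/2\rfloor$ edge-disjoint Hamilton cycles. Bollob\'as and Frieze~\cite{BF} showed that random graphs attain this bound when $\delta$ is bounded. Frieze and Krivelevich~\cite{FK08} conjectured that the binomial random graph $G_{n,p}$ attains it whp for every $p$, and in~\cite{FK05} they obtained an approximate version for constant $p$. (We write \emph{whp} for `with probability $1-o(1)$ as $n\to\infty$'.) Knox, K\"uhn and Osthus extended the approximate version to sparse random graphs. They report that Krivelevich did so independently.

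\begin{thm}[Knox, K\"uhn and Osthus~\cite{KKO12}]\label{main}
Given $\eta>0$, one can choose $C$ so that whenever $C\log n/n\le p\le 1$, the graph $G_{n,p}$ whp has at least $(1-\eta)np/2$ edge-disjoint Hamilton cycles.
\end{thm}

The purpose of this paper is to give a simple proof of Theorem~\ref{main}. It yields $C=O(\eta^{-6})$.

The original proof finds a regular subgraph by Tutte's factor theorem. It then extracts $2$-factors with $O(n/\log n)$ cycles each, by comparing the van der Waerden permanent bound with a count of the $2$-factors that have many cycles. Finally it merges the cycles by rotations, whose number has to be bounded so that a reserved set of edges does not run out.

Theorem~\ref{main} also follows from stronger results, all with substantially longer proofs than ours. The conjecture of Frieze and Krivelevich was settled by Krivelevich and Samotij~\cite{KS}, Knox, K\"uhn and Osthus~\cite{KKO15} and K\"uhn and Osthus~\cite{KO}, in different ranges of $p$. More recently, Dragani\'c, Kim, Lee, Munh\'a Correia, Pavez-Sign\'e and Sudakov~\cite{DKL} found approximate Hamilton decompositions of sparse pseudorandom graphs, building on the methods developed in~\cite{DMM} to prove that expanders are Hamiltonian.

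We do not construct the cycles one after another. Instead we consider a single parameter: the largest total number of edges in $m$ edge-disjoint partial Hamilton cycles. The edges outside any such family form a graph of large minimum degree, and rotations in this graph show that a new random edge increases the parameter with probability bounded away from zero. An edge dropped by a rotation simply becomes available again, so the number of rotations is irrelevant. We can therefore afford to start with a small constant proportion of the required edges missing, and such a start is provided by Vizing's theorem.

The individual ingredients are known. Rotations, their combination with the addition of random edges, and Lemma~\ref{posa} go back to P\'osa~\cite{Posa}. The expansion of the unused edges is exploited in both~\cite{KKO12} and~\cite{KS}, and the latter paper also completes systems of paths to Hamilton cycles by adding random edges. The argument closest to ours is due to Anastos~\cite{Ana}, who packs a bounded number of Hamilton cycles into the cores of random graphs. From it we take the device of joining paths into a Hamilton path by `fake' edges, which are then eliminated using rotations and random edges. In~\cite{Ana} the cycles are built in turn, and the number of rotations is controlled in order to protect the later ones. Lemma~\ref{forests} is an easy, weak form of Alon's asymptotic linear arboricity theorem~\cite{Alon}. Random splitting into sparser graphs is standard in packing problems (see e.g.~\cite{FKL,FK12}). What appears to be new is the optimization over the whole family in Lemma~\ref{boost}, and the observation that it makes these elementary tools sufficient.

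\section{Notation and organization of the paper}

All graphs have vertex set $[n]$ and are identified with their edge sets. Thus $|G|$ is the number of edges of $G$, and $G+e$ means $G\cup\{e\}$. We write $\delta(G)$ and $\Delta(G)$ for the minimum and maximum degree. A \emph{linear forest} is a union of vertex-disjoint paths. Logarithms are natural, and $n$ is always sufficiently large in terms of $\eta$.

We may assume that $\eta<1$. Put
\[
\varepsilon=\frac{\eta}{4},\qquad \alpha=\frac{\varepsilon}{150},\qquad \gamma=\frac{\varepsilon\alpha^2}{20},\qquad C=\frac{50}{\gamma^2}.
\]
Given $p\ge C\log n/n$, let
\[
t=\left\lfloor \frac{np}{C\log n}\right\rfloor,\qquad d=\frac{np}{(1+\varepsilon)t},\qquad m=\left\lfloor\frac{(1-\varepsilon)d}{2}\right\rfloor.
\]
Since $C\log n\le np/t\le 2C\log n$, we have
\begin{equation}\label{range}
25\gamma^{-2}\log n\le d\le 2C\log n.
\end{equation}
We will split $G_{n,p}$ into $t$ copies of $G_{n,(1+\varepsilon)d/n}$ and find $m$ edge-disjoint Hamilton cycles in almost every copy. Progress within one copy is measured as follows.

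\begin{defin}
A \emph{partial Hamilton cycle} is a subset of a Hamilton cycle of $K_n$; equivalently, it is a linear forest or a Hamilton cycle. A \emph{packing} in a graph $G$ consists of $m$ edge-disjoint partial Hamilton cycles $F_1,\dots,F_m\subseteq G$. Let $f(G)$ be the maximum of $|F_1|+\dots+|F_m|$ over all packings in $G$.
\end{defin}

Adding edges to $G$ cannot decrease $f(G)$. Moreover $f(G)\le mn$, with equality if and only if $G$ contains $m$ edge-disjoint Hamilton cycles.

In Section~\ref{sec:dev} we record three standard properties of $G_0\sim G_{n,d/n}$. In Section~\ref{sec:forests} we deduce that $f(G_0)\ge(1-5\gamma)mn$. In Section~\ref{sec:convert} we show that a few more random edges raise $f$ to $mn$, and derive Theorem~\ref{main}.

\section{Large deviation bounds}\label{sec:dev}

We use Chernoff's bounds in the following form~\cite[Corollaries 2.3 and 2.4]{JLR}.

\begin{lemma}\label{chernoff}
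Let $Z$ be a binomial random variable with mean $\mu$.
\begin{itemize}
\item[{\rm (i)}] If $0<\lambda\le 1$, then $\mathbb{P}(|Z-\mu|\ge\lambda\mu)\le 2e^{-\lambda^2\mu/3}$.
\item[{\rm (ii)}] If $x\ge 7\mu$, then $\mathbb{P}(Z\ge x)\le e^{-x}$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{typical}
Whp $G_0\sim G_{n,d/n}$ satisfies the following.
\begin{itemize}
\item[{\rm (i)}] All degrees lie between $(1-\gamma)d$ and $(1+\gamma)d$.
\item[{\rm (ii)}] Every vertex set $A$ with $1\le |A|\le 3\alpha n$ spans fewer than $\varepsilon d|A|/12$ edges.
\item[{\rm (iii)}] There are at most $n$ cycles of length at most $1/\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Each degree is binomial with mean $\mu=(1-1/n)d$, and $\mu\ge 24\gamma^{-2}\log n$ by~\eqref{range}. So it differs from $\mu$ by at least $\gamma\mu/2$ with probability at most $2e^{-\gamma^2\mu/12}\le 2n^{-2}$. Now sum over the vertices.

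(ii) The number of edges in a given set of size $a\le 3\alpha n=\varepsilon n/50$ is binomial with mean at most $a^2d/(2n)\le\varepsilon da/100$. By Lemma~\ref{chernoff}(ii) and~\eqref{range}, it is at least $\varepsilon da/12$ with probability at most $e^{-\varepsilon da/12}\le n^{-2a}$. There are at most $n^a$ such sets, and $\sum_{a\ge1}n^{-a}=o(1)$.

(iii) The expected number of these cycles is at most $\sum_{3\le\ell\le1/\gamma}d^\ell$, which is $o(n)$ by~\eqref{range}. Apply Markov's inequality.
\end{proof}

Call a graph \emph{typical} if it satisfies (i)--(iii).

\section{Linear forests in a random graph}\label{sec:forests}

Vizing's theorem~\cite{Viz} states that the edges of any graph $G$ can be partitioned into $\Delta(G)+1$ (possibly empty) matchings.

\begin{lemma}\label{forests}
If $G_0$ is typical, then $f(G_0)\ge(1-5\gamma)mn$.
\end{lemma}

\begin{proof}
Let $k=\lfloor(1+2\gamma)d/2\rfloor$, so that $k\ge m$ and $2k\ge\Delta(G_0)+1$. Partition $G_0$ into $2k$ matchings and pair them up, to obtain $k$ graphs of maximum degree at most $2$. Turn these graphs into linear forests by deleting one edge from each of their cycles. The cycles in question are edge-disjoint, so at most $\gamma|G_0|$ of them are longer than $1/\gamma$. By Lemma~\ref{typical}(iii) there are at most $n$ others. Hence the total number of edges in the forests is at least
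\[
(1-\gamma)|G_0|-n\ge(1-\gamma)^2\frac{dn}{2}-n\ge(1-3\gamma)\frac{dn}{2}\ge(1-5\gamma)kn.
\]
The $m$ largest of the $k$ forests form the required packing.
\end{proof}

\section{Converting linear forests into Hamilton cycles}\label{sec:convert}

The main step is the following deterministic statement.

\begin{lemma}\label{boost}
Let $G_0$ be typical, and let $G\supseteq G_0$ be any graph with $f(G)<mn$. Then at least $\alpha^2n^2/4$ edges $e$ of $K_n$ satisfy $f(G+e)>f(G)$.
\end{lemma}

We postpone its proof until we have deduced Theorem~\ref{main}.

\begin{cor}\label{sparse}
Whp $G_{n,(1+\varepsilon)d/n}$ contains $m$ edge-disjoint Hamilton cycles.
\end{cor}

\begin{proof}
Let $N=\lfloor\varepsilon dn\rfloor$. Take $G_0\sim G_{n,d/n}$ and $R_1,\dots,R_N\sim G_{n,1/n^2}$, all independent, and put $G_j=G_{j-1}\cup R_j$. Then $G_N$ is a binomial random graph with edge probability at most $d/n+N/n^2\le(1+\varepsilon)d/n$. So it is enough to show that whp $f(G_N)=mn$. By Lemma~\ref{typical} we may fix a typical outcome of $G_0$.

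Call round $j$ \emph{successful} if $f(G_{j-1})=mn$ or $f(G_j)>f(G_{j-1})$. Whatever the outcomes of $R_1,\dots,R_{j-1}$ are, Lemma~\ref{boost} shows that round $j$ is successful with probability at least
\[
1-(1-n^{-2})^{\alpha^2n^2/4}\ge 1-e^{-\alpha^2/4}\ge\alpha^2/5.
\]
Thus the number of successful rounds stochastically dominates a binomial variable with mean $N\alpha^2/5=(4-o(1))\gamma dn$. By Lemma~\ref{chernoff}(i), whp this number is at least $3\gamma dn\ge5\gamma mn$. Each successful round increases $f$ by at least one unless $f$ has already reached $mn$. So Lemma~\ref{forests} gives $f(G_N)=mn$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Give each edge of $G_{n,p}$ one of $t$ colours, uniformly and independently. Each colour class is a binomial random graph with edge probability $p/t=(1+\varepsilon)d/n$. By Corollary~\ref{sparse}, the expected number of classes which do not contain $m$ edge-disjoint Hamilton cycles is $o(t)$. By Markov's inequality, whp there are at most $\varepsilon t$ of them. Since $m\ge(1-2\varepsilon)d/2$, the other classes together contain at least
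\[
(1-\varepsilon)tm\ge\frac{(1-\varepsilon)(1-2\varepsilon)}{1+\varepsilon}\cdot\frac{np}{2}\ge(1-4\varepsilon)\frac{np}{2}=(1-\eta)\frac{np}{2}
\]
edge-disjoint Hamilton cycles.
\end{proof}

We now turn to Lemma~\ref{boost}. Note that the path in the next definition need not lie in the graph $\Gamma$.

\begin{defin}
Let $P=v_1\dots v_n$ be a Hamilton path of $K_n$ and let $\Gamma$ be a graph. If $v_iv_n\in\Gamma$ for some $i\le n-2$, then $v_1\dots v_iv_nv_{n-1}\dots v_{i+1}$ is obtained from $P$ by a \emph{$\Gamma$-rotation fixing $v_1$}. For an endpoint $x$ of $P$, let $S_\Gamma(P,x)$ be the set of endpoints, other than $x$, of the paths obtained from $P$ by (possibly empty) sequences of $\Gamma$-rotations fixing $x$.
\end{defin}

For completeness we include the proof of P\'osa's lemma.

\begin{lemma}[P\'osa~\cite{Posa}]\label{posa}
Let $S=S_\Gamma(P,x)$, and let $A$ consist of the vertices of $S$ and their neighbours along $P$. Then every edge of $\Gamma$ which meets $S$ lies inside $A$.
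\end{lemma}

\begin{proof}
Suppose that $yz\in\Gamma$ with $y\in S$ and $z\notin A$. Let $Q$ be a path from $x$ to $y$ obtained from $P$ by $\Gamma$-rotations fixing $x$. The edge deleted by a rotation contains the new endpoint, and so meets $S$. No edge of $P$ at $z$ meets $S$, so all these edges survive in $Q$. As $z\notin S$, it has the same degree in $P$ and $Q$, and hence the same neighbours.

Let $z'$ be the vertex following $z$ as $Q$ is traversed from $x$ to $y$. Either $z'=y$, or the rotation of $Q$ which adds $yz$ makes $z'$ an endpoint. In both cases $z'\in S$. But $z'$ is a neighbour of $z$ along $P$, so $z\in A$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{boost}]
Choose a packing $F_1,\dots,F_m$ in $G$ with $f(G)$ edges in total, and let
\[
\Gamma=G_0\setminus(F_1\cup\dots\cup F_m).
\]
Each $F_i$ has maximum degree at most $2$, so $\delta(\Gamma)\ge(1-\gamma)d-2m\ge\varepsilon d/2$.

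We claim that for every Hamilton path $P$ of $K_n$ and each endpoint $x$ of $P$,
\begin{equation}\label{manyends}
|S_\Gamma(P,x)|>\alpha n.
\end{equation}
Indeed, let $S$ and $A$ be as in Lemma~\ref{posa}, so that $1\le|A|\le3|S|$. By that lemma, $A$ spans at least $\delta(\Gamma)|S|/2\ge\varepsilon d|A|/12$ edges of $\Gamma\subseteq G_0$. Now Lemma~\ref{typical}(ii) forces $|A|>3\alpha n$, which proves~\eqref{manyends}.

Since $f(G)<mn$, we may assume that $F_1$ is a linear forest. Extend it to a Hamilton path $P$ of $K_n$, without regard to whether the added edges belong to $G$. Let $x$ be an endpoint of $P$. By~\eqref{manyends}, for more than $\alpha n$ vertices $y$ we can rotate $P$ into a path $P_y$ from $x$ to $y$. Apply~\eqref{manyends} again to each $P_y$, this time fixing $y$. We obtain more than $\alpha^2n^2/2$ unordered pairs $e=yz$, each of which is the pair of endpoints of a Hamilton path $Q_e$ obtained from $P$ by $\Gamma$-rotations. At most $mn=O(n\log n)$ of these pairs lie in $F_2\cup\dots\cup F_m$, so at least $\alpha^2n^2/4$ do not.

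Let $e$ be one of the latter pairs, and put $F=Q_e\cap(F_1\cup\Gamma)$. Rotations add only edges of $\Gamma$, so $Q_e\setminus F\subseteq P\setminus F_1$. As $|Q_e|=|P|$, it follows that $|F|\ge|F_1|$. Now $F+e$ is a subset of the Hamilton cycle $Q_e+e$, it is contained in $G+e$, and it is disjoint from $F_2,\dots,F_m$. Also $e\notin Q_e$, so $|F+e|>|F_1|$. Thus $F+e,F_2,\dots,F_m$ is a packing in $G+e$ with more than $f(G)$ edges.
\end{proof}

\end{document}
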